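\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Shrinkers of genus $0$ and a two-point function]{Self-similar shrinkers of genus $0$ and a two-point function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Brendle's theorem that a properly embedded self-similar shrinker of genus $0$ in $\mathbb{R}^3$ is a round sphere, a round cylinder, or a plane. The construction and analysis of stable minimal surfaces in the original proof is replaced by the second derivative test for an explicit function of two points. One argument covers the compact and the noncompact case.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a smooth surface without boundary in $\mathbb{R}^3$, with unit normal $\nu$, second fundamental form $A(v,w) = \langle D_v \nu,w \rangle$, and mean curvature $H = \operatorname{tr} A$. We call $M$ a self-similar shrinker if $H = \frac{1}{2} \, \langle x,\nu \rangle$, or, equivalently, if the surfaces $\sqrt{-t} \, M$, $t<0$, move by mean curvature.

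Shrinkers are the models for singularities of the mean curvature flow \cite{Huisken}. The standard examples are the sphere of radius $2$, the cylinder of radius $\sqrt{2}$, and the plane. Angenent \cite{Angenent} found an embedded shrinking torus, and Drugan \cite{Drugan} found a shrinking sphere with self-intersections. The purpose of this note is to give a simple proof of the following two theorems, the second of which contains the first.

\begin{theorem}[S.~Brendle \cite{Brendle2}]
\label{compact}
The round sphere is the only self-similar shrinker in $\mathbb{R}^3$ which is compact, embedded, and of genus $0$.
\end{theorem}

\begin{theorem}[S.~Brendle \cite{Brendle2}]
\label{general}
Let $M \subset \mathbb{R}^3$ be a properly embedded self-similar shrinker. If the mod $2$ intersection number of every pair of loops in $M$ is zero, then $M$ is a round sphere, a round cylinder, or a plane.
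\end{theorem}

We keep the plan of \cite{Brendle2}, which was in turn suggested by work of Ros \cite{Ros} on minimal surfaces in $S^3$. The main step is the two-piece property: the part of $M$ on either side of a plane through the origin is connected. In genus $0$, this prevents $H$ from changing sign, and one concludes by the classification of mean convex shrinkers due to Huisken \cite{Huisken} and Colding and Minicozzi \cite{Colding-Minicozzi1}. We quote that classification, as does \cite{Brendle2}.

What is new here is the proof of the main step. In \cite{Brendle2}, it involves Plateau problems on both sides of $M$, the stability inequality, curvature estimates and a passage to the limit for stable surfaces, and, in the noncompact case, a rigidity theorem of White. The proof below uses only calculus.

Let us describe the earlier work which is closest to our argument. Choi, Haslhofer, Hershkovits, and White \cite{CHHW} showed that two embedded shrinkers meet in every halfspace, and Colding and Minicozzi \cite{Colding-Minicozzi2} showed that they meet in a fixed ball; both proofs go through the Plateau problem. Naff and Zhu \cite{Naff-Zhu} proved intersection theorems of this kind, for hypersurfaces with disjoint boundaries, by studying the distance function of a conformal metric which blows up at the boundary of the region. This device goes back to Ilmanen's localized avoidance principle (see \cite{CCMS}, Appendix C), and it also lies behind our choice of two-point function. We compare the tangent planes at two points by a reflection, as in Andrews' noncollapsing estimate \cite{Andrews} and Brendle's proof of the Lawson conjecture \cite{Brendle1}. Finally, Song \cite{Song} used a maximum principle for pairs of graphs to reprove the rotationally symmetric case of Theorem \ref{compact}, which is due to Kleene and M\o ller.

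Here is an outline of the proof. Given a unit vector $a \in \mathbb{R}^3$ and $\varepsilon>0$, put
\begin{equation}
\label{def.Q}
u(x) = \langle a,x \rangle + \varepsilon \, (9-|x|^2), \qquad Q(x,y) = \frac{u(x) \, u(y)}{|x-y|^2}.
\end{equation}
For small $\varepsilon$, the set $\{u>0\}$ is a large ball which approximates the halfspace $\{\langle a,x \rangle > 0\}$, and $Q$ is a decreasing function of the hyperbolic distance in this ball. In Section \ref{key}, we show that $Q$ has no local maximum among pairs of distinct points of $M \cap \{u>0\}$. In Section \ref{proof.compact}, we show that two components of $M \cap \{\langle a,x \rangle > 0\}$ would produce such a maximum. The closures of the components may touch, but Taylor's formula keeps the maximum away from the points where they do. Since the ball is bounded, no information about the ends of $M$ is needed, and Theorem \ref{general} follows in Section \ref{proof.general}.

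\section{The key computation}
\label{key}

In this section, $Du$ denotes the Euclidean gradient of $u$.

\begin{proposition}
\label{no.maximum}
Let $M \subset \mathbb{R}^3$ be a self-similar shrinker, and let $u$ and $Q$ be given by \eqref{def.Q} with $\varepsilon>0$. If $p$ and $q$ are distinct points of $M \cap \{u>0\}$, then the restriction of $Q$ to $M \times M$ does not have a local maximum at $(p,q)$.
\end{proposition}

\textbf{Proof.}
Suppose that it does, and put $d = p-q$. The Euclidean gradients of $\log Q$ at $(p,q)$ with respect to $x$ and $y$ are
\[X = \frac{Du(p)}{u(p)} - \frac{2d}{|d|^2}, \qquad Y = \frac{Du(q)}{u(q)} + \frac{2d}{|d|^2}.\]
By the first derivative test, $X \perp T_p M$ and $Y \perp T_q M$. Since $u$ is a quadratic polynomial with Hessian $-2\varepsilon I$, we have
\begin{equation}
\label{quadratic}
Du(q) = Du(p) + 2\varepsilon d, \qquad \langle Du(q),d \rangle = u(p)-u(q)+\varepsilon \, |d|^2.
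\end{equation}
In particular, $u(q) \, \langle Y,d \rangle = u(p)+u(q)+\varepsilon \, |d|^2 > 0$. Thus $Y \neq 0$, and so $T_q M = Y^\perp$.

Let $v \in T_p M$ be a unit vector, and let
\[w = v - \tau d, \qquad \tau = \frac{2 \, \langle v,d \rangle}{|d|^2},\]
be its reflection across $d^\perp$. The relation $\langle X,v \rangle = 0$ reads $\langle Du(p),v \rangle = \tau \, u(p)$. Hence \eqref{quadratic} gives
\[\langle Du(q),w \rangle = \tau \, u(p) + \varepsilon \tau \, |d|^2 - \tau \, \big ( u(p)-u(q)+\varepsilon \, |d|^2 \big ) = \tau \, u(q).\]
As $\langle w,d \rangle = -\langle v,d \rangle$, we obtain $\langle Y,w \rangle = \tau - \tau = 0$. So the reflection maps $T_p M$ onto $T_q M$. Moreover, for all $s \in \mathbb{R}$,
\begin{align*}
u(p+sv) &= (1+\tau s) \, u(p) - \varepsilon s^2, \\
u(q+sw) &= (1+\tau s) \, u(q) - \varepsilon s^2, \\
(p+sv)-(q+sw) &= (1+\tau s) \, d.
\end{align*}
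For small $s$, this implies
\[Q(p+sv,q+sw) = \frac{1}{|d|^2} \, \Big ( u(p) - \frac{\varepsilon s^2}{1+\tau s} \Big ) \, \Big ( u(q) - \frac{\varepsilon s^2}{1+\tau s} \Big ),\]
and therefore
\begin{equation}
\label{hessian}
\frac{d^2}{ds^2} \Big |_{s=0} \log Q(p+sv,q+sw) = -\frac{2\varepsilon}{u(p)} - \frac{2\varepsilon}{u(q)}.
\end{equation}
Next, the identity $\langle Du(x),x \rangle = u(x) - \varepsilon \, (9+|x|^2)$ yields
\begin{equation}
\label{radial}
\langle X,p \rangle + \langle Y,q \rangle = -\frac{\varepsilon \, (9+|p|^2)}{u(p)} - \frac{\varepsilon \, (9+|q|^2)}{u(q)}.
\end{equation}

Now choose an orthonormal basis $v_1,v_2$ of $T_p M$. Its reflection $w_1,w_2$ is an orthonormal basis of $T_q M$. Let $\alpha_i$ and $\beta_i$ be the geodesics of $M$ which start at $p$ and $q$ with velocities $v_i$ and $w_i$, respectively. By the shrinker equation,
\[\alpha_1''(0)+\alpha_2''(0) = -H(p) \, \nu(p) = -\frac{1}{2} \, \langle p,\nu(p) \rangle \, \nu(p).\]
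Since $X$ is normal to $M$ at $p$, it follows that $\sum_i \langle X,\alpha_i''(0) \rangle = -\frac{1}{2} \, \langle X,p \rangle$. Likewise, $\sum_i \langle Y,\beta_i''(0) \rangle = -\frac{1}{2} \, \langle Y,q \rangle$. Combining the second derivative test with the chain rule, \eqref{hessian}, and \eqref{radial}, we find
\begin{align*}
0 &\geq \sum_{i=1}^2 \frac{d^2}{ds^2} \Big |_{s=0} \log Q(\alpha_i(s),\beta_i(s)) \\
&= -\frac{4\varepsilon}{u(p)} - \frac{4\varepsilon}{u(q)} - \frac{1}{2} \, \big ( \langle X,p \rangle + \langle Y,q \rangle \big ) \\
&= \frac{\varepsilon}{2} \, \Big ( \frac{1+|p|^2}{u(p)} + \frac{1+|q|^2}{u(q)} \Big ).
\end{align*}
The last expression is positive, which is a contradiction. \qed

\section{Proof of Theorem \ref{compact}}
\label{proof.compact}

Let $M \subset \mathbb{R}^3$ be a properly embedded self-similar shrinker. Then $M$ is a closed subset of $\mathbb{R}^3$, and it has a global unit normal $\nu$. We do not assume that $M$ is compact until the last paragraph of this section. For a unit vector $a$, we write $h(x) = \langle a,x \rangle$.

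Embeddedness enters through the following observation.

\begin{lemma}
\label{closed}
Suppose that $M \cap \{h>0\}$ is the disjoint union of two open subsets $U$ and $V$ of $M$. Then, for each $c>0$, the set
\[K = \{(x,y) \in U \times V: h(x) \, h(y) \geq c \, |x-y|^2\}\]
is closed in $\mathbb{R}^3 \times \mathbb{R}^3$.
\end{lemma}

\textbf{Proof.}
Let $(x_k,y_k) \in K$ converge to $(x,y)$. Then $x,y \in M \cap \{h \geq 0\}$ and $h(x) \, h(y) \geq c \, |x-y|^2$. If $x \neq y$, then $h(x)$ and $h(y)$ are positive. Since $U$ and $V$ are relatively closed in $M \cap \{h>0\}$, we get $(x,y) \in K$.

It remains to rule out the case $x=y$. Since $M$ is embedded, it coincides near $x$ with the graph of a function with bounded second derivatives over a disk in $T_x M$. For large $k$, both $x_k$ and $y_k$ lie on this graph. Lifting the line segment between their projections, we obtain a path $\gamma_k: [0,1] \to M$ from $x_k$ to $y_k$ with $|\gamma_k''| \leq C \, |x_k-y_k|^2$, where $C$ does not depend on $k$. The function $h \circ \gamma_k$ is positive at both endpoints. It is not positive everywhere, because $\gamma_k$ runs from $U$ to $V$. Hence it has an interior minimum, at which its value is nonpositive and its derivative is zero. Taylor's formula at that point shows that $h(x_k)$ and $h(y_k)$ are at most $C \, |x_k-y_k|^2$. Thus $c \leq C^2 \, |x_k-y_k|^2$, which is false for large $k$. \qed \\

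We can now prove the two-piece property.

\begin{proposition}
\label{two.piece}
For every unit vector $a$, the set $M \cap \{h>0\}$ has at most one connected component.
\end{proposition}

\textbf{Proof.}
Otherwise, it is the disjoint union of two nonempty open subsets $U$ and $V$ of $M$. Fix $(x_0,y_0) \in U \times V$ and $c>0$ such that
\[h(x_0) \, h(y_0) > 4c \, |x_0-y_0|^2,\]
and let $K$ be the closed set in Lemma \ref{closed}.

The pairs $(x,y) \in K$ with $\min \{|x|,|y|\} \leq 3$ satisfy
\[c \, |x-y|^2 \leq |x| \, |y| \leq 3 \, (3+|x-y|),\]
so they form a compact set. Hence there is a $\delta>0$ such that $h(x) \geq \delta$ and $h(y) \geq \delta$ for all these pairs. Define $u$ and $Q$ by \eqref{def.Q}, where $\varepsilon \in (0,\frac{\delta}{9})$ is so small that $u(x_0)>0$, $u(y_0)>0$, and $Q(x_0,y_0) > 4c$. We have $u \leq h+\delta$ everywhere, and $u \leq h$ on $\{|x| \geq 3\}$. Consequently,
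\begin{equation}
\label{comparison}
u(x) \leq 2 \, h(x) \quad \text{and} \quad u(y) \leq 2 \, h(y) \qquad \text{for all } (x,y) \in K.
\end{equation}

The set $B = \{u \geq 0\}$ is a closed ball. So $K \cap (B \times B)$ is a compact set which contains $(x_0,y_0)$ and misses the diagonal. Let $(p,q)$ be a point where $Q$ attains its maximum over this set. Since $Q(p,q) > 4c$, we have $u(p)>0$ and $u(q)>0$, and \eqref{comparison} gives $h(p) \, h(q) > c \, |p-q|^2$. These three inequalities are strict, and $U \times V$ is open in $M \times M$. Therefore $K \cap (B \times B)$ contains a neighborhood of $(p,q)$ in $M \times M$. This contradicts Proposition \ref{no.maximum}. \qed \\

In particular, $M$ is connected. Indeed, two distinct components would contain linearly independent points $x$ and $y$, respectively, and we could choose $a$ so that $h(x)>0$ and $h(y)>0$.

The next step uses the two loops from Section 4 of \cite{Brendle2}. By choosing the point where they cross with some care, we avoid the structure theory of nodal sets.

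\begin{proposition}
\label{sign}
If the mod $2$ intersection number of every pair of loops in $M$ is zero, then $H$ does not change sign.
\end{proposition}

\textbf{Proof.}
Differentiating the shrinker equation gives
\begin{equation}
\label{gradient.H}
\langle \nabla H,v \rangle = \frac{1}{2} \, A(x^\top,v)
\end{equation}
for all tangent vectors $v$, where $x^\top$ is the tangential part of $x$. Taking the divergence and using the Codazzi equations, we obtain the standard identity
\[\Delta H - \frac{1}{2} \, \langle x,\nabla H \rangle + \Big ( |A|^2 - \frac{1}{2} \Big ) \, H = 0.\]
Suppose that $H$ changes sign. Since $M$ is connected, the open set $\{H>0\}$ has a boundary point. In a chart around such a point, we can find an open disk on which $H>0$ and whose boundary contains a zero $z$ of $H$. Hopf's boundary point lemma gives $\nabla H(z) \neq 0$. (See \cite{Gilbarg-Trudinger}, Lemma 3.4; the sign of the zeroth order coefficient is irrelevant because $H(z)=0$.) By \eqref{gradient.H}, $A(z) \neq 0$. As $A(z)$ is trace-free, it has one positive and one negative eigenvalue.

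Take $a = \nu(z)$. Then $h(z) = 2H(z) = 0$, and $h|_M$ has a critical point at $z$ with Hessian $-A(z)$. By the Morse lemma, there are coordinates $(s,t)$ on $M$, centered at $z$, in which $h = s^2-t^2$. Consider a short segment of the $s$-axis centered at $z$. By Proposition \ref{two.piece}, it can be closed up to a loop by a path in $M \cap \{h>0\}$. Applying Proposition \ref{two.piece} to $-a$, we close up a short segment of the $t$-axis in the same way by a path in $M \cap \{h<0\}$. The two loops meet exactly once, at $z$, and they are transversal there. Their intersection number is odd, contrary to the hypothesis. \qed \\

Assume now that $M$ is compact and has genus $0$. Every loop in $M$ is contractible, so Proposition \ref{sign} applies, and we may choose $\nu$ so that $H \geq 0$. By Theorem 4.1 in \cite{Huisken}, a compact self-similar shrinker in $\mathbb{R}^3$ with $H \geq 0$ is a round sphere. Theorem \ref{compact} is proved.

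\section{Proof of Theorem \ref{general}}
\label{proof.general}

Only the last paragraph of Section \ref{proof.compact} has to be changed. In place of Huisken's theorem, we use its extension to complete surfaces.

\begin{theorem}[T.~Colding, W.~Minicozzi \cite{Colding-Minicozzi1}, Theorem 0.17]
\label{mean.convex}
A smooth, complete, embedded self-similar shrinker in $\mathbb{R}^3$ without boundary, with polynomial area growth, and with $H \geq 0$ is a round sphere, a round cylinder, or a plane.
\end{theorem}

It is well known that properness implies the growth condition (see e.g. \cite{Ding-Xin}, Theorem 1.1). We include the short argument, which goes back to Brakke \cite{Brakke}.

\begin{lemma}
\label{area}
If $M$ is a properly embedded self-similar shrinker in $\mathbb{R}^3$, then there is a constant $C$ such that $\operatorname{area}(M \cap \{|x| \leq r\}) \leq C r^2$ for all $r \geq 1$.
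\end{lemma}

\textbf{Proof.}
Along the mean curvature flow $M_t = \sqrt{-t} \, M$, the function $|x|^2+4t$ solves the heat equation. By convexity, $\varphi = \max \{2-|x|^2-4t,0\}^3$ is a subsolution. It has compact support in $M_t$, so $\int_{M_t} \varphi$ is nonincreasing in $t$. Since $\varphi \geq 1$ on the unit ball, the area of $M_t \cap \{|x| \leq 1\}$ is bounded for $t \in [-1,0)$. Now put $t = -r^{-2}$ and rescale. \qed \\

Let $M$ be as in Theorem \ref{general}. Being properly embedded, $M$ is complete, and it has polynomial area growth by Lemma \ref{area}. We showed in Section \ref{proof.compact} that $M$ is connected, and by Proposition \ref{sign} we may choose $\nu$ so that $H \geq 0$. Theorem \ref{general} now follows from Theorem \ref{mean.convex}.

\end{document}
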